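\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\HP}{{\mathbb{HP}}}
\newcommand{\OP}{{\mathbb{OP}}}
\newcommand{\QP}{{\mathbb{QP}}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LP}{{\mathcal L}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sign}{sign}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{On dimensions supporting a small odd total Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rational projective plane has total Betti number three. Kennard and Su found the dimensions up to $512$ in which one exists, and treated dimensions below $2^{13}$ with five exceptions. We extend their classification to larger odd totals. In dimensions divisible by eight, we decide the existence of a closed, orientable, smooth manifold with total Betti number $b$ for every $b\geq 7$ up to dimension $512$, and for $7\leq b\leq 13$ up to dimension $10704$. We show that the five exceptional planes exist after one stabilization, and we exclude planes from a new infinite family of dimensions. In arbitrary dimension, we characterize the sets of degrees that can carry the rational cohomology of a manifold with odd Euler characteristic, and we bound the least odd total Betti number from above and below.
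\end{abstract}

\maketitle

The Betti numbers of $\CP^2$, $\HP^2$, and $\OP^2$ add up to three. A simply connected, closed, smooth manifold with this property is called a rational projective plane, or a $\QP^2$. Su found one in dimension $32$ (see \cite{Su14}). Fowler and Su proved that, above dimension four, a $\QP^2$ has dimension $8k$ with $\wt(k)\leq 2$, where $\wt(k)$ counts the nonzero binary digits of $k$ (see \cite{FS}). The main theorem of Kennard and Su \cite{KS} states that the dimensions $n\leq 512$ supporting a $\QP^2$ are $4$, $8$, $16$, $32$, $128$, and $256$, and that the only further candidates below $2^{13}$ are
\[544,\quad 1024,\quad 2048,\quad 4160,\quad 4352.\]
(A later account \cite{Su22} counts four remaining candidates.)

This theorem treats the first case of the following question: which total Betti numbers occur in dimension $n$? Throughout, manifolds are closed, connected, oriented, and smooth. Connected sums of products of spheres give every even total. An odd total occurs only if $4\mid n$, and it is equivalent to odd Euler characteristic and to odd signature. For $4\mid n$, let $\beta(n)$ be the least odd total Betti number of an $n$--manifold. By taking connected sums with $S^2\times S^{n-2}$, we see that an odd number $b$ occurs if and only if $b\geq\beta(n)$. By rational surgery, $\beta(n)=3$ if and only if dimension $n$ supports a $\QP^2$.

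Our first result concerns the dimensions $8k\leq 10704$, a range which contains the one above. We write $N_{2j}$ for the numerator of $|B_{2j}|/2j$.

\begin{maintheorem}\label{thm:range}
Let $1\leq k\leq 1338$.
\begin{enumerate}
\item If $\wt(k)\leq 2$, then $\beta(8k)=3$ if dimension $8k$ supports a $\QP^2$, and $\beta(8k)=5$ otherwise.
\item If $\wt(k)=3$ and $k$ is even, then $\beta(8k)\in\{5,7\}$. The value is $5$ whenever $N_k$ and $N_{4k}$ have no common prime factor congruent to $\pm3$ modulo $8$.
\item If $\wt(k)=3$ and $k$ is odd, then $\beta(8k)=7$.
\item If $\wt(k)=4$, then $\beta(8k)=7$ if $k=3j$ with $\wt(j)=2$, and $\beta(8k)=9$ otherwise.
\item If $\wt(k)\geq5$, then $\beta(8k)=11$ if $k=55\cdot2^a$, and $\beta(8k)=13$ if $k=6j$ with $\wt(j)=3$. In all other cases $\beta(8k)\geq15$, with equality if $\wt(k)=5$ or if $k=7j$ with $\wt(j)=2$.
\end{enumerate}
The minima are attained by simply connected manifolds of signature one.
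\end{maintheorem}

The only $k\leq 64$ with more than five nonzero digits is $63=7\cdot 9$. So for $8\mid n$, the existence of an $n$--manifold with total Betti number $b$ is decided, with no exceptions, for all $b\geq7$ when $n\leq512$, and for $7\leq b\leq13$ when $n\leq10704$. For example, $\beta(112)=5$, $\beta(120)=7$, $\beta(440)=11$, and $\beta(504)=15$.

The next theorem is about the planes themselves. Put $\sigma_j=(2^{2j-1}-1)N_{2j}$.

\begin{maintheorem}\label{thm:planes}
The connected sum of the algebras $\Q[\alpha]/\langle\alpha^3\rangle$, $|\alpha|=4k$, and $H^*(S^{4k}\times S^{4k};\Q)$ is the rational cohomology of a simply connected manifold if and only if $\wt(k)\leq2$ and $\gcd(\sigma_k,\sigma_{2k})=1$. These conditions hold in dimensions $544$, $1024$, $2048$, $4160$, and $4352$. They fail in the dimensions $2^{168t+25}$ with $t\geq0$, and none of the latter supports a $\QP^2$.
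\end{maintheorem}

The families excluded in \cite{KS} come from primes congruent to $\pm3$ modulo $8$, and they do not contain $2^{25}$. The obstructing prime here is $34511\equiv-1\pmod 8$. Theorem \ref{thm:range} and the numerical assertions of Theorem \ref{thm:planes} use one published computer calculation, due to Krannich and Reinhold (see Theorem \ref{KR}).

The lower bounds in Theorem \ref{thm:range} come from a criterion valid in every dimension. Set $\ell(j)=2^{\wt(j)-1}$. A \emph{decomposition} of $m$ is a finite list $J=(j_1,\dots,j_t)$ of positive integers with $m=\sum_i\ell(j_i)j_i$. Its \emph{degree set} is
\[\Sigma(J)=\Big\{\sum_i c_ij_i \;:\; c_i\in\Z,\ 0\leq c_i\leq\ell(j_i)\Big\}.\]

\begin{maintheorem}\label{thm:support}
Let $n=4m\geq8$, and let $S\subseteq\{0,\dots,n\}$ satisfy $0\in S$ and $S=n-S$. There is an $n$--manifold $M$ with odd Euler characteristic and $S=\{i: b_i(M)\neq0\}$ if and only if $n/2\in S$ and $4\Sigma(J)\subseteq S$ for some decomposition $J$ of $m$.
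\end{maintheorem}

The case $S=\{0,n/2,n\}$ recovers the restriction of Fowler and Su, which leaves $O((\log X)^2)$ candidates for a $\QP^2$ up to $X$. We extend this count to every total Betti number. Let $\delta(n)\leq\beta(n)$ be the least number of nonzero Betti numbers of an $n$--manifold with odd Euler characteristic.

\begin{maintheorem}\label{thm:count}
Define $f(2)=3$, $f(3)=5$, $f(4)=9$, and $f(r+3)=5f(r)$ for $r\geq2$. If $f(r)\leq b<f(r+1)$, then the number of dimensions $n\leq X$ with $\delta(n)\leq b$ has exact order $(\log X)^r$. In particular, only $O((\log X)^r)$ of them satisfy $\beta(n)\leq b$.
\end{maintheorem}

Complex and quaternionic projective spaces give upper bounds for $\beta(n)$ that are linear in $n$. We improve these, and we show that $\beta(n)$ typically exceeds every power of $\log n$.

\begin{maintheorem}\label{thm:growth}
There are constants $c,C>0$ such that, for all large $n$ divisible by four,
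\[\delta(n)\leq n^{C/\log\log n}\qquad\text{and}\qquad\beta(n)\leq\sqrt{2n}+n^{C/\log\log n}.\]
Outside a set of dimensions of density zero, $\beta(n)\geq\delta(n)\geq\exp\big(c\sqrt{\log n/\log\log n}\big)$.
\end{maintheorem}

These results stop short of classifying the dimensions that support a $\QP^2$. In the five exceptional dimensions we prove that $\beta$ is $3$ or $5$, but we do not decide which.

As in \cite{Su14,FS,KS}, our manifolds come from the Barge--Sullivan theorem. The main new step is a product formula for the $\LP$--class modulo two (Section \ref{sec:two}). In Section \ref{sec:local}, we separate the realization problem into conditions at the individual primes. Sections \ref{sec:exist} and \ref{sec:nonexist} prove the two halves of Theorems \ref{thm:range} and \ref{thm:planes}, and Section \ref{sec:high} proves Theorems \ref{thm:count} and \ref{thm:growth}.

According to \cite{KS}, Kreck and Zagier independently obtained the classification of planes quoted above, with further non-existence results. They have also announced an algebraic reformulation of the general realization problem for Betti numbers (see \cite{Kreck}). We have not seen that work, and it may overlap with ours, especially with the criterion in Theorem \ref{thm:planes}. The number $\gcd(\sigma_k^2,\sigma_{2k})$ also governs signatures of integrally highly connected manifolds (see \cite{KR}). For the corresponding question about almost complex manifolds, see \cite{AM,Hu,Su22}.

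\section{Preliminaries}\label{sec:prelim}

Let $\Omega_m\subset\operatorname{Hom}(H^{4m}(BSO;\Q),\Q)$ be the lattice of Pontryagin numbers of $4m$--manifolds. By an \emph{algebra} we mean a rational Poincar\'e duality algebra $A$ concentrated in degrees divisible by four. We write $A^+$ for its part of positive degree.

\begin{theorem}[Barge \cite{Barge}, Sullivan \cite{Sullivan}; see {\cite[Theorem 6.1]{FS}}]\label{BS}
Let $A$ be an algebra of top degree $4m\geq8$, with a fundamental class $\mu$ and a class $P=1+p_1+\dots+p_m$, $p_i\in A^{4i}$. Suppose that
\begin{enumerate}
\item the form on $A^{2m}$ is a sum of copies of $\langle1\rangle$ and $\langle-1\rangle$,
\item its signature is $\langle\LP(P),\mu\rangle$, and
\item the numbers $\langle p_I,\mu\rangle$ define an element of $\Omega_m$.
\end{enumerate}
Then $(A,\mu)$ is realized by the rational cohomology of a simply connected manifold.
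\end{theorem}

By the Hattori--Stong theorem, $\Omega_m\otimes\Z_2$ consists of all functionals whose Pontryagin numbers lie in the $2$--adic integers $\Z_2$ (see \cite{Stong} and \cite[Section 1]{KS}).

Let $u_j$ be the component of $\log\LP$ in degree $4j$. It is additive under Whitney sums, so it is a multiple of the corresponding component of $\log P$. Comparing coefficients of $p_j$ gives
\begin{equation}\label{logL}
u_j=s_j\,(\log P)_j,\qquad s_j=\frac{2^{2j}(2^{2j-1}-1)|B_{2j}|}{(2j)!}=\frac{2^{2j}\sigma_j}{(2j-1)!\,D_{2j}},
\end{equation}
where $D_{2j}$ is the denominator of $|B_{2j}|/2j$. The $u_j$ are polynomial generators of $H^*(BSO;\Q)$. As observed in \cite{FS}, the $2$--adic valuations $\nu_2(B_{2j})=-1$ and $\nu_2((2j)!)=2j-\wt(j)$ give
\begin{equation}\label{val}
\nu_2(s_j)=\wt(j)-1.
\end{equation}
The same calculation shows that $x/\tanh x$, and hence every $\LP$--polynomial, has coefficients in $\Z_{(2)}$.

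At odd primes we use explicit elements of $\Omega_m$. There is an almost parallelizable $4j$--manifold $Z_j$ whose signature is $\sigma_j$ times a power of two (see \cite{MK} and the introduction of \cite{KR}). For a partition $I$ of $m$, put $Z_I=\prod_{j\in I}Z_j$, and let $I!$ be the product of the factorials of the multiplicities in $I$. The only nonzero class $u_i$ of $Z_j$ is $u_j$, and it evaluates to $\sign(Z_j)$. By additivity, $u_{I'}[Z_I]=0$ for $I'\neq I$, and $u_I[Z_I]=I!\sign(Z_I)$. Thus every functional $\varphi$ has the expansion
\begin{equation}\label{expand}
\varphi=\sum_I\frac{\varphi(u_I)}{I!\,\sign(Z_I)}\,[Z_I].
\end{equation}

\begin{lemma}\label{period}
Let $p$ be an odd prime. Whether $p$ divides $\sigma_j$ depends only on $j$ modulo $(p-1)/2$. If $p\mid\sigma_j$, then $p-1\nmid 2j$ and $p\nmid D_{2j}$. If in addition $p\equiv\pm3\pmod8$, then $p\mid N_{2j}$ and $p\geq37$.
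\end{lemma}

\begin{proof}
We have $p\mid D_{2j}$ exactly when $p-1\mid2j$ (see \cite[Chapter 15]{IR}). In that case $p\nmid N_{2j}$ and $2^{2j-1}-1\equiv-1/2\pmod p$. For the other $j$, periodicity follows from the congruences of Fermat and Kummer. Finally, $2$ is a square modulo every prime factor of $2^{2j-1}-1$, and every prime factor of $N_{2j}$ is irregular.
\end{proof}

The following is the odd part of a computation reported in \cite[Section 2]{KR}.

\begin{theorem}[Krannich--Reinhold]\label{KR}
The number $\gcd(\sigma_j^2,\sigma_{2j})$ equals $1$ for $j\leq1338$, and it equals the prime $34511$ for $j=1339$.
\end{theorem}

\section{Reducing the signature equation modulo two}\label{sec:two}

Following a standard device from the theory of Witt vectors, we factor the total Pontryagin class by means of the Artin--Hasse exponential
\[E(y)=\exp\Big(\sum_{i\geq0}y^{2^i}/2^i\Big)\in1+y+y^2\Z_{(2)}[[y]].\]
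For a variable $y$ of degree $4j$, put $\Lambda_j(y)=\LP(E(y))\in\Z_{(2)}[[y]]$.

\begin{lemma}\label{AH}
Modulo two, $\Lambda_j(y)$ is a power series in $y^{\ell(j)}$ that begins with $1+y^{\ell(j)}$.
\end{lemma}

\begin{proof}
Define $c_i\in\Q$ by $\sum_{t\leq i}2^tc_t=s_{2^ij}$. By \eqref{logL},
\[\Lambda_j(y)=\exp\Big(\sum_{i\geq0}s_{2^ij}\,y^{2^i}/2^i\Big)=\prod_{i\geq0}E(y^{2^i})^{c_i}.\]
If $c_0,\dots,c_{i-1}\in\Z_{(2)}$, then the first $i$ factors lie in $1+y\Z_{(2)}[[y]]$. Dividing by them leaves $1+c_iy^{2^i}+\cdots$, so $c_i\in\Z_{(2)}$ by induction. Since $E(y^{2^i})\equiv E(y)^{2^i}\pmod 2$, we obtain $\Lambda_j(y)\equiv E(y)^\lambda$, where
\[\lambda=\sum_i2^ic_i=\lim_{i\to\infty}s_{2^ij}\in\Z_2.\]
By \eqref{val}, $\lambda=\ell(j)\varepsilon$ for a unit $\varepsilon$. Hence $\Lambda_j(y)\equiv E(y^{\ell(j)})^\varepsilon\pmod2$.
\end{proof}

Let $T(j,h)=\Q[y]/\langle y^{h+1}\rangle$ with $|y|=4j$ and $\langle y^h,\mu\rangle=1$.

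\begin{lemma}\label{mod8}
Suppose that $\ell(j)\mid h$, or that $j=11\cdot2^a$ and $h=10$. Then some $P\in1+y\Z_{(2)}[y]$ satisfies $\langle\LP(P),\mu\rangle\equiv1\pmod8$ in $T(j,h)$.
\end{lemma}

\begin{proof}
In both cases we can write $h=h_1+\dots+h_t$, where $h_i=c_i\,\ell(c_ij)$ for positive integers $c_i$ and $h_i>h_1+\dots+h_{i-1}$. In the first case, let the $c_i$ be the powers of two in the binary expansion of $h/\ell(j)$. In the second, take $(c_1,c_2)=(1,3)$, so that $(h_1,h_2)=(4,6)$.

We work in $\Z_{(2)}[[y]]$ and use induction on $t$, starting from $P=1$ for $t=0$. Assume that $\LP(P)$ has an odd coefficient at $y^{h-h_t}$. Multiplying $P$ by $E(y^{c_t})$ multiplies $\LP(P)$ by $\Lambda=\Lambda_{c_tj}(y^{c_t})$. Lemma \ref{AH} and repeated squaring give
\[\Lambda^{2^i}\equiv1+2^iy^{h_t}\pmod{\langle2^{i+1},y^{2h_t}\rangle}.\]
Since $h<2h_t$, multiplication by $\Lambda^{2^i}$ keeps the coefficient of $y^{h-h_t}$ odd and changes that of $y^h$ by $2^i$ modulo $2^{i+1}$. Applying this as needed for $i=0,1,2$ proves the lemma.
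\end{proof}

For a functional $\varphi$ on $H^{4m}(BSO;\Q)$, let $\rho_i(\varphi)$ be the rank of the pairing $(x,x')\mapsto\varphi(xx')$ between degrees $i$ and $4m-i$. It is subadditive in $\varphi$. If $\varphi$ is a multiple of the functional defined by a class $P$ in an algebra $A$, then $\rho_i(\varphi)\leq\dim A^i$.

\begin{lemma}\label{rank}
Let $m\geq2$, and let $\varphi\in\Omega_m$ have odd signature $s$. There is a simply connected $4m$--manifold with $b_i=\rho_i(\varphi)$ for $i\neq2m$ and $b_{2m}=2\rho_{2m}(\varphi)+|s|$.
\end{lemma}

\begin{proof}
The quotient of $H^*(BSO;\Q)$ by the radical of the pairing is an algebra with fundamental class $\varphi$ and graded dimensions $\rho_i(\varphi)$. Let $W$ be its middle form. Adjoin new middle classes, annihilated by the old classes of positive degree, that carry the sum of $-W$ and $|s|$ copies of $\langle s/|s|\rangle$. Since $W\oplus-W$ is hyperbolic, Theorem \ref{BS} applies to the image of the universal Pontryagin class.
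\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
Suppose that $M$ has odd Euler characteristic. Then $b_{n/2}$ and the signature are odd. Solving one degree at a time, we find classes $y_j\in H^{4j}(M;\Z_{(2)})/\text{torsion}$ with $P(M)=\prod_jE(y_j)$. Therefore
\[\LP(M)=\prod_j\Lambda_j(y_j).\]
By Lemma \ref{AH}, some monomial $\prod_jy_j^{e_j\ell(j)}$ takes an odd value on $[M]$. Listing each $j$ exactly $e_j$ times gives a decomposition $J$ of $m$. Every divisor of the monomial is rationally nonzero, so $4\Sigma(J)\subseteq S$.

Conversely, let $J$ be a decomposition with $4\Sigma(J)\cup\{n/2\}\subseteq S$. The algebra $\bigotimes_iT(j_i,\ell(j_i))$ lives in the degrees $4\Sigma(J)$. By Lemma \ref{mod8}, it carries a class $P$ with $2$--integral Pontryagin numbers and odd $\LP$--genus. An odd multiple of the resulting functional lies in $\Omega_m$. Lemma \ref{rank} gives a manifold with odd Euler characteristic and rational cohomology only in degrees belonging to $S$. Take its connected sum with $S^i\times S^{n-i}$ for all $i\in S$ with $0<i<n/2$.
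\end{proof}

\section{Reducing to one prime at a time}\label{sec:local}

Lemma \ref{rank} may produce a large middle Betti number. To realize a prescribed algebra, we have to solve the signature equation exactly. In this section, $(A,\mu)$ has top degree $4m\geq8$, and its middle form is the sum of $\langle1\rangle$ and a hyperbolic form.

Choosing $P$ is the same as choosing $v=\log\LP(P)=v_1+\dots+v_m$ with $v_j\in A^{4j}$. Put $F(v)=\langle\exp v,\mu\rangle$. We call $A$ \emph{realizable at $p$} if there are $r\in\Q_p$ and $v\in A^+\otimes\Q_p$ such that $r^2F(v)=1$ and the functional $u_I\mapsto r^2\langle v_I,\mu\rangle$ lies in $\Omega_m\otimes\Z_p$.

\begin{lemma}\label{global}
If $A$ is realizable at every prime, then it is the rational cohomology of a simply connected manifold of signature one.
\end{lemma}

\begin{proof}
Let $V=\Q\oplus\bigoplus_{0<j<m}A^{4j}$. For $(r,v)\in V$, define a functional $\psi(r,v)$ by
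\[u_I\mapsto r^2\langle v_I,\mu\rangle\quad\text{for } I\neq(m),\qquad\LP_m\mapsto1.\]
In bases of $V$ and $\Omega_m$, the map $\psi$ is polynomial with rational coefficients. Let $\mathcal P$ be a nonempty finite set of primes containing those that divide their denominators. For $p\in\mathcal P$, the points of $V\otimes\Q_p$ with $r\neq0$ and $\psi(r,v)\in\Omega_m\otimes\Z_p$ form an open set, which is nonempty by hypothesis. By the Chinese remainder theorem, some rational point lies in all of these sets and is integral at all other primes. At this point $\psi(r,v)\in\Omega_m$. Choose $v_m$ so that $r^2F(v)=1$, and apply Theorem \ref{BS} with fundamental class $r^2\mu$.
\end{proof}

Now suppose that $A$ has a homogeneous basis in which the products and $\mu$ are integral. Given an odd prime $p$, call $v$ \emph{allowed} if the coordinates of each $v_j$ lie in $\sigma_j\Z_p$ and every product of $p$ homogeneous components of $v$ vanishes.

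\begin{lemma}\label{odd}
If $F(v)$ is the square of a $p$--adic unit for some allowed $v$, then $A$ is realizable at $p$.
\end{lemma}

\begin{proof}
Take a unit $r$ with $r^2F(v)=1$. If $v_I\neq0$, then $I$ has fewer than $p$ parts, so $I!$ is a unit. Also $\langle v_I,\mu\rangle\in\sign(Z_I)\Z_p$. Hence all coefficients in \eqref{expand} lie in $\Z_p$.
\end{proof}

\section{Existence in dimensions up to 10704}\label{sec:exist}

Let $H=H^*(S^{4k}\times S^{4k};\Q)$, and let $\#$ denote the connected sum of algebras. Table \ref{table} lists the algebras of top degree $8k$ that we realize. In each of them, duality permutes the monomial basis and fixes exactly one element $\alpha$. The middle form is therefore the sum of $\langle1\rangle$ and a hyperbolic form.

\begin{table}[h]
\caption{Algebras giving the upper bounds in Theorem \ref{thm:range}}\label{table}
\begin{tabular}{c|l|l|c}
row & condition on $k$ & algebra & total dimension\\ \hline\hline
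1 & $\wt(k)\leq2$ & $T(k,2)\,\#\,H$ & 5\\
2 & $k=2j$, $\wt(j)=3$ & $T(j,4)\,\#\,H$ & 7\\
3 & $k=2j$, $\wt(j)=3$ & $T(j,4)$ & 5\\
4 & $k$ odd, $\wt(k)=3$ & $\big(T(2,1)\otimes T(k-1,2)\big)\,\#\,T(k,2)$ & 7\\
5 & $k=j+j'$, $\wt(j)=\wt(j')=2$ & $T(j,2)\otimes T(j',2)$ & 9\\
6 & $k=2j+j'$, $\wt(j)=3$, $\wt(j')=2$ & $T(j,4)\otimes T(j',2)$ & 15\\
7 & $k=3j$, $\wt(j)=2$ & $T(j,6)$ & 7\\
8 & $k=5j$, $j=11\cdot2^a$ & $T(j,10)$ & 11\\
9 & $k=7j$, $\wt(j)=2$ & $T(j,14)$ & 15\\
10 & $k=6j$, $\wt(j)=3$ & $T(j,12)$ & 13
\end{tabular}
\end{table}

Splitting the binary digits of $k$ shows that row 5 applies whenever $\wt(k)=4$, and row 6 whenever $\wt(k)=5$. Together with Theorem \ref{KR}, the next proposition therefore gives all upper bounds in Theorem \ref{thm:range} and the existence assertions in Theorem \ref{thm:planes}.

\begin{proposition}\label{exist}
Let $k\leq1338$. For row 3, assume also that no prime congruent to $\pm3$ modulo $8$ divides both $N_k$ and $N_{4k}$. Then each algebra in Table \ref{table} is the rational cohomology of a simply connected manifold of signature one. For row 1, the bound on $k$ can be replaced by $\gcd(\sigma_k,\sigma_{2k})=1$.
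\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma \ref{global}.

\emph{The prime two.} Work in the first summand if the algebra is a connected sum. Lemma \ref{mod8} applies to each tensor factor. The product of the resulting classes has $2$--integral Pontryagin numbers. Its $\LP$--genus is $1$ modulo $8$, and hence is the square of a $2$--adic unit. So the algebra is realizable at two.

\emph{Odd primes, first cases.} We use Lemma \ref{odd}. If $p\nmid\sigma_{2k}$, take $v$ to be the top basis element, so that $F(v)=1$. Assume from now on that $p\mid\sigma_{2k}$. Then $\sigma_k$ is a $p$--adic unit, by Theorem \ref{KR} or by hypothesis. In rows 1 and 2, let $v$ be the sum of the two generators of $H$, so that again $F(v)=1$. In the other rows, $v=\alpha$ gives $F(v)=1/2$, which is a square if $p\equiv\pm1\pmod8$.

There remain the primes $p\equiv\pm3\pmod8$ in rows 3--10. By Lemma \ref{period}, $p\geq37$. The algebras have dimension at most $15$, so all products of $p$ classes of positive degree vanish. By Theorem \ref{KR}, at least one of $\sigma_i$ and $\sigma_{2i}$ is a unit for each $i\leq k$.

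\emph{Rows 4--6.} In a tensor factor $T(i,h)$ with $h$ even, one of $y^{h/2}$ and $y^h/2$ is allowed, and both have $F=1/2$. When we add classes from two tensor factors, the values of $F$ multiply. This gives $F=1/4$ in rows 5 and 6. In row 4, twice the generator of $T(2,1)$ is allowed because $\sigma_2=7$, and we get $F=1$.

\emph{Rows 7--9.} The algebra is $T(j,2g)$ with $k=gj$ and $g\in\{3,5,7\}$. If $\sigma_{2j}$ is a unit, then $v=g!\,y^2$ gives the square $F(v)=(g!)^{g-1}$. Otherwise $\sigma_j$ is a unit, and $v=y+ty^g$ is allowed for every $t\in\Z_p$. We compute
\begin{equation}\label{conic}
2F(v)=t^2+\frac{2t}{g!}+\frac2{(2g)!}=\Big(t+\frac1{g!}\Big)^2-\frac{\binom{2g}g-2}{(2g)!}.
\end{equation}
The numbers $\binom{2g}g-2$ are $18$, $250$, and $3430$, which are prime to $p$. Hence $F(v)=z^2$ is a nondegenerate conic in $(t,z)$ over $\F_p$. It has at least $p-1$ affine points, and at most two have $z=0$. So some $t$ makes $F(v)$ the square of a unit.

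\emph{Rows 10 and 3.} For row 10, apply the preceding paragraph to the subalgebra $T(2j,6)$. In row 3, the extra hypothesis and Lemma \ref{period} show that $\sigma_j$ is a unit. We may then use \eqref{conic} with $g=2$, where $\binom{2g}g-2=4$.
\end{proof}

\section{Non-existence results}\label{sec:nonexist}

By Theorem \ref{thm:support}, lower bounds for $\beta$ follow from lower bounds for degree sets. We classify the small ones.

\begin{lemma}\label{small}
Let $J$ be a decomposition of $m$ with distinct terms, and suppose that $\Sigma=\Sigma(J)$ has at most $13$ elements. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\wt(m)\leq2$;
\item[(b)] $|\Sigma|=5$ and $m=4j$ with $\wt(j)=3$;
\item[(c)] $|\Sigma|\geq6$ and $\wt(m)\leq3$;
\item[(d)] $|\Sigma|=7$ and $m=6j$ with $\wt(j)=2$;
\item[(e)] $|\Sigma|\geq9$ and $\wt(m)\leq4$;
\item[(f)] $|\Sigma|=11$ and $m=110\cdot2^a$;
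\item[(g)] $|\Sigma|=13$ and $m=12j$ with $\wt(j)=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We call $\wt(j)$ the weight of a term $j$. Each term strictly enlarges the degree set, and $\wt(m)$ is at most the sum of the weights. If a finite set $X$ meets $c$ residue classes modulo $j$, then
\begin{equation}\label{classes}
|X+\{0,j,\dots,\ell(j)j\}|\geq|X|+c\,\ell(j)\geq c\,(\ell(j)+1).
\end{equation}
Note also that if $e$ and $e'$ are powers of two and $j$ is not, then $\{0,e,e',e+e'\}$ meets at least three classes modulo $j$. Let $j$ be a term of maximal weight $w$. Since $\ell(j)<13$, we have $w\leq4$.

\emph{Case $w=1$.} Here $|\Sigma|=2^{\wt(m)}$, which gives (a) or (c).

\emph{Case $w=2$.} Suppose that $t$ terms have weight two and $s$ terms are powers of two. If $t=1$, then $s=0$ gives (a) and $s=1$ gives (c). For $s\geq2$, \eqref{classes} gives $|\Sigma|\geq2^s+6$, so $s=2$ and (e) holds.

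If $t=2$, call the terms of weight two $j<j'$. The set $X=\{0,j,2j\}+\{0,j',2j'\}$ has seven elements if $j'=2j$ and nine otherwise, so $s=0$ gives (d) or (e). Suppose that a power of two $e$ is also a term. Then $X$ must meet $X+e$, so $e=aj+a'j'$ with $|a|,|a'|\leq2$. Both coefficients are nonzero, and $\gcd(j,j')$ is a power of two. The latter excludes $j'/j\in\{2,3,4,3/2,4/3\}$, since for these ratios the gcd has the same odd part as $j$ or $j'$. Hence $|X|=9$, and the pair $(a,a')$ is unique. It follows that $|X\cap(X+e)|=(3-|a|)(3-|a'|)\leq4$. Then $|\Sigma|\geq14$, a contradiction.

If $t\geq3$, let $X$ be the set of subset sums of three terms of weight two. Then $|X|\geq7$ and $X+X\subseteq\Sigma$. Now $|X+X|\geq2|X|-1$, with equality only for arithmetic progressions. So $|\Sigma|=13$, and $J$ has the form $(i,2i,3i)$. Then $m=12i$ has weight at most four, which is (e).

\emph{Case $w=3$.} By \eqref{classes}, the degree set of the other terms meets at most two classes modulo $j$. So at most one of them is a power of two, and every remaining term $j'$ satisfies $j\mid2j'$. If there is no such $j'$, we have (b), or (e) with $|\Sigma|=10$. If some $j'$ has weight three, then also $j'\mid2j$, so one of $j$ and $j'$ is twice the other. These two terms already produce $13$ elements, and (g) holds.

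Otherwise each $j'$ has weight two, and $j'=cj/2$ with $c$ not a power of two. The set $\{0,2,4,6,8\}+\{0,c,2c\}$ has $13$ elements for $c=3$, has $11$ for $c=6$, and has $15$ for all other such $c$. Hence $\wt(3j)=2$. The odd part of $j$ is then $(2^d+1)/3$ with $d$ odd. This number has weight $(d+1)/2$, so $j=11\cdot2^a$. If $c=3$ occurs, there are no further terms, and $m=77\cdot2^a$ satisfies (e). If not, the terms $j$ and $3j$ produce $\{0,j,\dots,10j\}$. A power of two would double the size of this set, so (f) holds.

\emph{Case $w=4$.} By \eqref{classes}, any other term is a multiple $cj$, and so $\ell(cj)\geq2$. This gives at least $25$ elements if $c=2$, and at least $15$ if $c\geq3$. So $J=(j)$, and (e) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Theorem \ref{thm:support} gives a decomposition $J$ of $2k$ with $|\Sigma(J)|\leq\beta(8k)$. Replacing two equal terms $j$ by one term $2j$ does not enlarge the degree set, so we may assume that the terms are distinct. Since $\beta(8k)$ is odd and at least three, Lemma \ref{small} gives all of the lower bounds, and it does so for every $k$. The upper bounds are Proposition \ref{exist}.
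\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planes}]
It remains to prove the non-existence assertions. Let $M$ be an $8k$--manifold of signature $\pm1$ with rational cohomology in degrees $0$, $4k$, and $8k$. Theorem \ref{thm:support} and Lemma \ref{small} give $\wt(k)\leq2$. Put $\xi=p_k^2[M]$ and $z=2p_{2k}[M]-\xi$. The signature equation and the two Hattori--Stong conditions computed in \cite[Section 2]{KS} read
\[s_k^2\xi+s_{2k}z=\pm2,\qquad\frac{\xi}{(2k-1)!^2}\in\Z[1/2],\qquad\frac{(-1)^{k+1}s_k\xi}{(2k-1)!}-\frac z{2(4k-1)!}\in\Z[1/2].\]
Suppose that a prime $p$, necessarily odd, divides $\sigma_k$ and $\sigma_{2k}$. By \eqref{logL} and Lemma \ref{period}, both $(2k-1)!\,s_k$ and $(4k-1)!\,s_{2k}$ lie in $p\Z_{(p)}$. The integrality conditions then show that $\xi/(2k-1)!^2$ and $z/(4k-1)!$ lie in $\Z_{(p)}$. So $p$ divides the left side of the signature equation, a contradiction. Hence $\gcd(\sigma_k,\sigma_{2k})=1$.

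Now take $p=34511$, for which $(p-1)/2=17255=5\cdot7\cdot17\cdot29$. By Theorem \ref{KR} and Lemma \ref{period}, $p$ divides $\sigma_k$ and $\sigma_{2k}$ whenever $k\equiv1339\pmod{17255}$. We have
\[2^{22}=243\cdot17255+1339\qquad\text{and}\qquad2^{168}\equiv1\pmod{17255}.\]
So no such $M$ exists for $k=2^{168t+22}$. This excludes both the plane and its stabilization.
\end{proof}

\section{Bounds in higher dimensions}\label{sec:high}

\begin{proof}[Proof of Theorem \ref{thm:count}]
For $r\geq2$, the number $f(r)$ is the minimum of $\prod_i(2^{w_i-1}+1)$ over all partitions $r=\sum_iw_i$. Indeed, the product does not increase if we merge a part $1$ into another part, split a part $w\geq4$ into $2$ and $w-2$, or replace $2,2,2$ by $3,3$.

For the lower bound, take an optimal partition and any $m$ with $\wt(m)=r$ and $2^r\mid m$. Split the digits to write $m=\sum_im_i$ with $\wt(m_i)=w_i$. The numbers $m_i/\ell(m_i)$ form a decomposition $J$ with $|\Sigma(J)|\leq f(r)$. The set $\Sigma(J)$ is symmetric about $m/2$ and $f(r)$ is odd, so the bound persists after adjoining $m/2$. By Theorem \ref{thm:support}, $\delta(4m)\leq b$. The number of these $m$ up to $X/4$ has order $(\log X)^r$.

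For the upper bound, let $J$ be a decomposition of $m$ with $|\Sigma(J)|\leq b$. Then $\sum_i\wt(j_i)\leq\sum_i\ell(j_i)<b$. Fix $g$ with $2^g\geq2b$. Divide the exponents occurring in the binary expansions of the $j_i$ into blocks, cutting wherever two consecutive exponents differ by at least $g$.

Any relation $\sum_ic_ij_i=0$ with $|c_i|\leq\ell(j_i)$ holds in each block separately. Otherwise, consider the lowest block with a nonzero contribution, and let $e$ be its top exponent. That contribution is divisible by $2^{e+g}$, but its absolute value is less than $b\,2^{e+1}\leq2^{e+g}$.

Now select terms one at a time, each meeting a block not met before, until all blocks have been met. The selected terms satisfy no nontrivial relation as above, as one sees by looking at the new block of the last term involved. Therefore $\prod(\ell(j_i)+1)\leq b$ over the selected terms. Their weights add up to at most $r$, so there are at most $r$ blocks. Each block has length less than $bg$. Thus $m$ is a sum of at most $r$ numbers $c\,2^a$ with $0<c\leq b\,2^{bg}$, which leaves $O((\log X)^r)$ possibilities.
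\end{proof}

For Theorem \ref{thm:growth}, we need a substitute for Theorem \ref{KR} that holds in all dimensions. We obtain it by counting the poles of a Hankel determinant.

\begin{lemma}\label{runs}
If an odd prime $p$ divides $\sigma_a,\sigma_{a+1},\dots,\sigma_{a+K}$, then $(K+1)^2<2a-1$.
\end{lemma}

\begin{proof}
By Lemma \ref{period}, we may decrease $a$ by a multiple of $(p-1)/2$ and assume that $2(a+K)\leq p-3$. Put $q=e^{-x}$ and
\[g_i=\frac{(-1)^i}{i!}\frac{d^i}{dx^i}\frac1{\sinh x}=\frac1{i!}\Big(q\frac d{dq}\Big)^i\frac{2q}{1-q^2}.\]
For $i<p$, this is an element of $\Z_{(p)}[q,(1-q^2)^{-1}]$. It is odd in $q$, vanishes at $q=\infty$, and equals $2q/i!+O(q^3)$ at $q=0$. Let $N=2a-2$, and let $\Delta\in\F_p(q)$ be the reduction of $\det(g_{N+i+j})_{0\leq i,j\leq K+1}$. It vanishes at $q=0$. By Vandermonde's formula, its coefficient of $q^{K+2}$ is
\[2^{K+2}\det\Big(\frac1{(N+i+j)!}\Big)=\pm2^{K+2}\prod_{i=0}^{K+1}\frac{i!}{(N+K+1+i)!}\neq0.\]
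So $\Delta$ is nonconstant. Its only possible poles are $q=\pm1$, and it is even or odd. Hence it has a pole at $q=1$.

We now estimate its order there. Put $\tau=1-q$ and $\eta=\sum_{i=1}^{p-1}\tau^i/i$, so that $x=\eta+O(\tau^p)$. In the expansion
\[\frac1{\sinh x}=\frac1x-\sum_{j\geq1}\frac{2(2^{2j-1}-1)B_{2j}}{(2j)!}\,x^{2j-1},\]
the terms with $j<a$ are killed by $N$ derivatives, and the coefficients with $a\leq j\leq a+K$ lie in $p\Z_{(p)}$. Moreover, $x^{-i-1}=\eta^{-i-1}+O(\tau^{p-2-i})$ and $p-2\geq2a+2K+1$. Substituting $\eta$ for $x$ and then reducing modulo $p$, we obtain
\[g_i=\eta^{-i-1}+O(\tau^{2a+2K+1-i})\quad\text{in }\F_p((\tau)),\qquad N\leq i\leq2a+2K.\]
Multiply row $i$ of the matrix by $\eta^i$ and column $j$ by $\eta^j$. Every entry becomes $\eta^{-N-1}+O(\tau^{2K+3})$. After subtracting the first row from the others, we see that the order of $\Delta$ at $q=1$ is at least
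\[-(N+1)+(K+1)(2K+3)-(K+1)(K+2)=(K+1)^2-(2a-1).\]
This number must be negative.
\end{proof}

The grouping of digits in the next proof is borrowed from Yao's construction of short addition chains \cite{Yao}. The final count is in the spirit of Erd\H os's lower bound for such chains \cite{Erdos}.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $n=4m$ with $2^{L-1}\leq m<2^L$. Put $g=\lceil\frac12\log_2L\rceil$ and $W=\lceil L/g\rceil$. Write $m=m_0+2^Wm_1$ with $0\leq m_0<2^W$. For $0<d<2^g$, let $a_d$ be the sum of the powers of $2^g$ at which $m_1$ has digit $d$ in base $2^g$. Then $m_1=\sum_dd\,a_d$ and $\sum_d\wt(a_d)\leq W$. If $a_d\neq0$, then $j_d=2^Wa_d/\ell(a_d)$ is an integer with the same weight as $a_d$.

Let $A$ be the tensor product of the algebras $T(j_d,d\,\ell(j_d))$ for $a_d\neq0$ and the algebras $T(2^e,1)$ for $2^e$ in the binary expansion of $m_0$. Its top degree is $4m$, and
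\[\dim A\leq2^{2W+g2^g}=2^{O(L/\log L)}.\]
As in the proof of Theorem \ref{thm:support}, Lemma \ref{mod8} yields $\varphi\in\Omega_m$ with odd signature and $\rho_i(\varphi)\leq\dim A^i$. By Lemma \ref{rank}, $\delta(n)\leq\dim A+1$. This is the first bound.

Next let $K=\lfloor\sqrt{2m}\rfloor$, and assume that $2K<m$. By Lemma \ref{runs}, no odd prime divides the signatures of all the manifolds $Z_{m-t}\times Z_1^t$ with $0\leq t\leq K$. So there are an integer combination $\psi$ of their classes and an integer $e$ such that $\psi+e\varphi$ has signature one. We have $\psi(u_I)=0$ unless $u_I=u_{m-t}u_1^t$ for some $t\leq K$. The only divisors of these monomials in degrees up to $2m$ are $1,u_1,\dots,u_1^K$. By symmetry, $\sum_i\rho_i(\psi)\leq2K+2$, and $\rho_{2m}(\psi)=0$. Lemma \ref{rank} now gives the second bound:
\[\beta(n)\leq2K+2\dim A+3\leq\sqrt{2n}+2^{O(L/\log L)}.\]

Finally, let $D=\lfloor\frac12\sqrt{L/\log_2L}\rfloor$, and suppose that $\delta(4m)\leq2^D$. Take a decomposition $J$ of $m$ with $|\Sigma(J)|\leq2^D$. Then $\sum_i\ell(j_i)<2^D$, so every term has weight at most $D$. Choose a maximal sublist whose subset sums are distinct. It has at most $D$ terms, and each term of $J$ is a combination of them with coefficients $0$ and $\pm1$. Hence $m$ is an integer combination of at most $D$ numbers below $2^L$ of weight at most $D$, with coefficients less than $2^D$ in absolute value. For large $L$, the number of such $m$ is at most
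\[\big((L+1)^D\,2^{D+1}\big)^D\leq2^{L/2}.\]
Summing over $L$ shows that these $m$ have density zero.
\end{proof}

\begin{remark}
If $\gcd(\sigma_k,\sigma_{2k})=1$, then we may take $\psi$ to be a combination of $Z_{2k}$ and $Z_k\times Z_k$. In such dimensions $n=8k$, the term $\sqrt{2n}$ can be dropped. We do not know whether it can always be dropped, or whether $\beta$ is bounded on some infinite set of dimensions. The latter is a weak form of the question in \cite{KS} of whether infinitely many dimensions support a $\QP^2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} M. Albanese and A. Milivojevi\'c, \emph{On the minimal sum of Betti numbers of an almost complex manifold}, arXiv:1805.04751.

\bibitem{Barge} J. Barge, \emph{Structures diff\'erentiables sur les types d'homotopie rationnelle simplement connexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{9} (1976).

\bibitem{Erdos} P. Erd\H os, \emph{Remarks on number theory III. On addition chains}, Acta Arith. \textbf{6} (1960).

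\bibitem{FS} J. Fowler and Z. Su, \emph{Smooth manifolds with prescribed rational cohomology ring}, Geom. Dedicata \textbf{182} (2016), arXiv:1403.1801.

\bibitem{Hu} J. Hu, \emph{Almost complex manifolds with total Betti number three}, arXiv:2108.06067.

\bibitem{IR} K. Ireland and M. Rosen, \emph{A classical introduction to modern number theory}, 2nd ed., Springer, 1990.

\bibitem{KS} L. Kennard and Z. Su, \emph{On dimensions supporting a rational projective plane}, arXiv:1702.07892.

\bibitem{KR} M. Krannich and J. Reinhold, \emph{Characteristic numbers of manifold bundles over surfaces with highly connected fibers}, arXiv:1807.11539.

\bibitem{Kreck} M. Kreck, \emph{An overlooked problem: What are the Betti numbers of closed manifolds?}, abstract of a talk on joint work with D. Zagier, Algebra/Topology seminar, University of Copenhagen, 2018.

\bibitem{MK} J. Milnor and M. Kervaire, \emph{Bernoulli numbers, homotopy groups, and a theorem of Rohlin}, Proc. Internat. Congress Math. 1958, Cambridge Univ. Press, 1960.

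\bibitem{Stong} R. E. Stong, \emph{Notes on cobordism theory}, Princeton Univ. Press, 1968.

\bibitem{Su14} Z. Su, \emph{Rational analogs of projective planes}, Algebr. Geom. Topol. \textbf{14} (2014), arXiv:1010.3274.

\bibitem{Su22} Z. Su, \emph{Almost complex manifold with Betti number $b_i=0$ except $i=0,n/2,n$}, arXiv:2204.04800.

\bibitem{Sullivan} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977).

\bibitem{Yao} A. C. Yao, \emph{On the evaluation of powers}, SIAM J. Comput. \textbf{5} (1976).

\end{thebibliography}

\end{document}
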